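\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem{slogan}[theorem]{Slogan}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
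\newcommand{\out}{\mathrm{out}}
\newcommand{\Rp}{\mathbf{R}\pi_*}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}
\title{The virtual class of the space of twisted maps to a smooth pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components, their multiplicities and the virtual class of the space of twisted maps to the universal smooth pair. We do this in every genus, for every rooting parameter, and for arbitrary ages and degrees. The virtual class is a sum over bipartite graphs of products of explicit vertex classes. When the rooting parameter is large, the summands are indexed by the irreducible components, and each is a product of Chern classes on a blowup of its component. This extends Crumplin's description in genus $1$ to all genera and gives a splitting of the kind he conjectured. We deduce, with no divisibility hypothesis, that each component contributes a polynomial in the rooting parameter and that only the main component has a constant term.
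\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Let $(X|D)$ be a smooth pair. One way to count curves with prescribed tangency to $D$ is to count twisted maps to the root stack $X_{D,r}$. Such a map gives a twisted curve $\cC$ with a line bundle $\cL$ and a section $s$. This is a map to the $r$th root stack $\mathcal A_r$ of $[\A^1/\Gm]$. The virtual class of the space of maps to $X_{D,r}$ is pulled back from the universal space
$$\Orb=\Orb_\Lambda(\mathcal A_r)$$
of all triples $(\cC,\cL,s)$ \cite{ACW17}. A formula on this space therefore applies to all pairs at once.

Crumplin \cite{Cru25} studies the open part of $\Orb$ where every subcurve has degree in $(-\frac12,\frac12)$, for non-negative contact orders. There he shows the following.
\begin{itemize}
\item \textbf{Components.} The irreducible components are indexed by bipartite graphs whose internal vertices have positive genus.
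\item \textbf{Growth.} If $r$ is divisible by the slopes, the fundamental class of each component grows monomially with the rooting parameter.
\item \textbf{Genus one.} For $g=1$ the virtual class is the fundamental class, and so grows linearly.
\end{itemize}
For $g\geq2$ there are components of excess dimension, and he conjectures that the virtual class splits into contributions of strata \cite[\S4.5]{Cru25}. This leaves three questions.

\begin{question}
What are the components of the whole of $\Orb$, and are they reduced?
\end{question}
\begin{question}
What does each component contribute to the virtual class when $g\geq2$?
\end{question}
\begin{question}
How does that contribution depend on the rooting parameter?
\end{question}

\begin{slogan}
Each connected subcurve on which $s$ vanishes contributes one local factor to the virtual class. The factor depends only on that subcurve and on the order to which $s$ already vanishes where it is attached.
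\end{slogan}

\subsection{Main results}

From now on no inequality is imposed on degrees unless we say so, and $r$, the genus and the ages are arbitrary.

A \emph{bipartite type} $\tau$ (Definition \ref{def:type}) is a graph with external vertices $V_0$ and internal vertices $V_+$. Each edge carries a contact order $\mu_e=m_e/t_e\in\frac1r\Z_{>0}$, written in lowest terms. The type determines an irreducible closed substack $Z_\tau\subset\Orb$, on which $s$ vanishes along the internal subcurves $\cC_v$. For $v\in V_+$, with nodes $q_e$, put
$$J_v:=\cL|_{\cC_v}\Big(\sum_{e\ni v}m_eq_e\Big),\qquad \varepsilon_v:=-\chi(J_v).$$
We call $\tau$ \textbf{essential} if $\mu_e\leq1$ for every edge and $\varepsilon_v\geq0$ for every $v\in V_+$. In Crumplin's range $\varepsilon_v=g_v-1$, and these are his inducible essential types.

\begin{maintheorem}\label{thm:A}
The map $\tau\mapsto Z_\tau$ is a bijection from essential types to irreducible components of $\Orb$. The component $Z_\tau$ has dimension $\vd+\sum_{v\in V_+}\varepsilon_v$, where $\vd$ is the virtual dimension, and it has multiplicity $\prod_em_e$.
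\end{maintheorem}

For a $K$-theory class $E$ write $e_t(E)=\sum_ic_i(E)t^{\operatorname{rk}E-i}$. Let $\psi_e$ be the cotangent class of the coarse curve of $\cC_v$ at $q_e$, and let $\xi_e=c_1(\cL|_{q_e})$. Define a Laurent series in $1/t$ by
\begin{equation}\label{eq:I}
I_v(t):=e_t\big(-\Rp\cL|_{\cC_v}\big)\prod_{e\ni v}\Bigg(\frac{m_e}{t+\xi_e-\mu_e\psi_e}\prod_{i\in\Z,\ 0<i<\mu_e}\frac{\mu_e}{i\,(t+\xi_e)}\Bigg).
\end{equation}
It is homogeneous of degree $\varepsilon_v$. Let $[I_v]_+$ be its polynomial part.

We evaluate this polynomial at a divisor. On a suitable modification $\iota_\tau:\widehat Z_\tau\to Z_\tau$ there are $\Q$-Cartier divisors $\delta_v$ which measure the order of vanishing of $s$ next to $\cC_v$ (Definition \ref{def:model}). When $r$ is large, $\delta_v$ is the maximum over $e\ni v$ of the divisors on which the leading Taylor coefficient of $s$ at $q_e$ vanishes.

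\begin{maintheorem}\label{thm:B}
For every $r$, every genus and all ages and degrees,
\begin{equation}\label{eq:main}
[\Orb]^{\vir}=\sum_{\tau}\frac1{|\Aut\,\tau|}\,\iota_{\tau*}\Big(\prod_{v\in V_+}[I_v]_+(-\delta_v)\cap[\widehat Z_\tau]\Big),
\end{equation}
where the sum is over bipartite types. Consider the open substack on which
\begin{equation}\label{eq:star}
\deg\cL|_S-\sum_{p_i\in S}\operatorname{age}_{p_i}\cL<1\qquad\text{for every subcurve }S.
\end{equation}
There only the irreducible components contribute, and
\begin{equation}\label{eq:large}
[\Orb]^{\vir}=\sum_{\tau\text{ essential}}\frac{\prod_em_e}{|\Aut\,\tau|}\,\iota_{\tau*}\Big(\prod_{v\in V_+}c_{\varepsilon_v}\big(-\Rp J_v\otimes\cO(-\delta_v)\big)\cap[\widehat Z_\tau]\Big).
\end{equation}
\end{maintheorem}

Condition \eqref{eq:star} holds once $r$ exceeds the coarse degree $r\deg\cL|_S$ of every subcurve. So \eqref{eq:large} covers negative contact orders and mid-ages as well as Crumplin's range.

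We now vary the rooting parameter. Fix contact orders $c_1,\dots,c_n\geq0$ and a bound $b\geq\max_ic_i$. Take ages $c_i/r$ modulo $1$ and degree $\sum c_i/r$, and let $\Orb^b_r$ be the open substack on which
$$\Big|\,r\deg\cL|_S-\sum_{p_i\in S}c_i\,\Big|\leq b\qquad\text{for every subcurve }S.$$
Taking $\lambda$th powers gives proper comparison maps $\pi_{\lambda r,r}:\Orb^b_{\lambda r}\to\Orb^b_r$. Let $Z_{\mathrm{main}}$ be the closure of the locus of smooth curves on which $s$ cuts out $\frac1r\sum c_ip_i$.

\begin{maintheorem}\label{thm:C}
Fix $r\geq1$. For all $\lambda$ with $\lambda r>b$, the components of $\Orb^b_{\lambda r}$ are indexed by one and the same set of types, and
$$(\pi_{\lambda r,r})_*[\Orb^b_{\lambda r}]^{\vir}=[Z_{\mathrm{main}}]+\sum_{\tau:\,V_+\neq\emptyset}Q_\tau(\lambda).$$
Here $Q_\tau(\lambda)$ is the pushforward of the summand of $\tau$ in \eqref{eq:large}. It is a polynomial in $\lambda$, involving only the powers $\lambda^i$ with
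$$|V_+|\leq i\leq\sum_{v\in V_+}(2g_v-1).$$
In particular the total has degree at most $\max(0,2g-1)$ and constant term $[Z_{\mathrm{main}}]$.
\end{maintheorem}

Crumplin's space is open in $\Orb_r^{r-1}$, so over it Theorem \ref{thm:C} holds for all $\lambda\geq1$, with no divisibility condition. Theorems \ref{thm:B} and \ref{thm:C} give the splitting he predicts, with the coefficient classes placed on a blowup of each stratum. They also show that no strata are needed beyond the components.

\begin{convention}\label{conv}
Chow groups have rational coefficients. Our stacks have infinite type and need not be quotient stacks. An identity between cycle classes is always meant after pulling back to the stack of curves with an ample line bundle, and restricting to an arbitrary open substack of finite type. We use the Chow groups of \cite{EG98,Kre99}. We do not prove that this pullback is injective, but nothing is lost for Gromov--Witten theory (Section \ref{sec:geom}).
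\end{convention}

\subsection{History of comparison results and future directions}

\begin{itemize}
\item In genus $0$, orbifold and relative invariants agree for large $r$ \cite{ACW17,TY20}. In higher genus, Tseng and You proved that the orbifold invariants are eventually polynomial in $r$, with the relative invariant as constant term and degree at most $2g-1$ \cite{TY20,TY22}. Negative contacts are treated in \cite{FWY21}. These proofs degenerate a fixed pair and then localise, which introduces integrals over rubber targets. What is new in Theorem \ref{thm:C} is that it holds on the universal space, one component at a time.
\item Wang \cite{Wan26} uses Crumplin's genus $1$ theorem to compare punctured and orbifold invariants, and notes that this input restricts his argument to genus $1$. Theorem \ref{thm:C} provides that input in every genus.
\item Work of Crumplin and Johnston on the virtual class, by way of Segre classes, is announced in \cite{Cru25}. We have not seen it.
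\item Several of our tools are borrowed. The series \eqref{eq:I} is essentially the localisation vertex of \cite{JPPZ20,TY20}. Substituting a divisor into the polynomial part of such a series is the pattern of quasimap wall-crossing \cite{Zho22,Nes22}. Blowing up loci of degenerate subcurves one after another goes back to \cite{VZ08,HL10}. Lemma \ref{lem:sums} is a variant of Pixton's polynomiality \cite[Appendix A]{JPPZ17}, and its proof resembles Zagier's spanning tree formula \cite[\S6.3]{BMP25}.
\end{itemize}
We treat only smooth divisors. It would be interesting to classify the components in the normal crossings case.

\section{Irreducible components of the universal space}

\subsection{Set up}

We work over $\mathbb C$. The contact data $\Lambda$ consist of a genus $g$, ages $a_1,\dots,a_n\in\frac1r\Z\cap[0,1)$, and a degree $\tilde d$ with $k:=\tilde d-\sum a_i\in\Z$. Let $\fM$ be the smooth stack of $n$-marked prestable twisted curves of genus $g$ \cite{Ols07}. Near a node $q_e$ the universal curve has the form $[\{xy=u_e\}/\boldsymbol\mu_{t_e}]$, and the $u_e$ are part of a coordinate system on $\fM$. Orders of vanishing are measured in the coordinates $x$ and $y$. Thus $q_e$ has degree $1/t_e$ on each branch.

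Let $\Pic$ be the stack of pairs $(\cC,\cL)$ with the given ages and degree, such that all isotropy groups act faithfully on $\cL$ and trivially on $\cL^{\otimes r}$. It is smooth over $\fM$, of dimension $4g-4+n$.

For a line bundle $\cL$ on a family of twisted curves $\pi:\cC\to Y$, the space of sections $\Sect(\cL)$ is affine over $Y$. It has the relative perfect obstruction theory $(\Rp\cL)^\vee$. If $Y$ has pure dimension, the virtual class of an open substack of $\Sect(\cL)$ is the virtual pullback of $[Y]$. Virtual pullback commutes with Gysin maps and with finite pushforward on the base \cite{Man12}. By definition $\Orb$ is $\Sect(\cL)$ over $\Pic$, so $\vd=3g-3+n+k$.

\begin{definition}\label{def:type}
A \textbf{bipartite type} $\tau$ is a connected graph with $n$ legs and vertex genera $g_v$, of total genus $g$, together with:
\begin{enumerate}
\item a partition of the vertices as $V_0\sqcup V_+$ such that every edge joins $V_0$ to $V_+$;
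\item for each edge, $\mu_e=m_e/t_e\in\frac1r\Z_{>0}$ in lowest terms;
\item integers $k_v$ with sum $k$, which are non-negative for $v\in V_0$.
\end{enumerate}
Let $Z_\tau^\circ$ be the stack of triples $(\cC,\cL,s)$, with an identification of the dual graph with that of $\tau$, which satisfy the following. The section vanishes identically on exactly the internal components. The node $q_e$ has isotropy of order $t_e$, and $s$ has order exactly $m_e$ on its external branch. Finally
$$\deg\cL|_{\cC_v}=k_v+\sum_{p_i\in\cC_v}a_i\pm\sum_{e\ni v}\mu_e,$$
with the sign $+$ on $V_0$ and $-$ on $V_+$. Let $Z_\tau\subset\Orb$ be the reduced closure of the image of $Z_\tau^\circ$.
\end{definition}

On an external component, $s$ has $k_v$ \emph{free zeros} besides those forced at the markings and nodes. For an internal vertex, $\varepsilon_v=g_v-1-k_v$. Our $m_e$ is the gerby slope of \cite{Cru25}.

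\subsection{Structure of $\Orb$}

\begin{definition}
A \textbf{cut} $K$ of a dual graph is a non-empty connected set of vertices, together with a positive integer $m_{K,e}$ for each edge $e$ in its boundary $\partial K$. We write $\cC_K$ for the corresponding subcurve. Two cuts are \textbf{separated} if they are disjoint and no edge joins them. A \textbf{null cut} of a section is a connected component of the set of vertices on which the section vanishes identically, labelled by the orders of vanishing on the outer branches of the boundary nodes.
\end{definition}

Let $N_1,\dots,N_j$ be pairwise separated cuts. Over the stratum where their boundary nodes persist, the curve is the union of the $\cC_{N_a}$ and a complementary curve $\cC^{\out}$. Put
$$\cL^{\out}:=\cL|_{\cC^{\out}}\Big(-\sum m_eq_e\Big)\subset\cL,$$
summing over the boundary nodes. Sections of $\cL^{\out}$ which are non-zero at all the $q_e$ are the same as sections of $\cL$ which have the $N_a$ among their null cuts. We say that this space of sections is obtained by \textbf{freezing} the $N_a$.

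Define $J_N$, $\varepsilon_N$ and $\mu_e=m_e/t_e$ for a frozen cut $N$ as for an internal vertex. On the outer branch of $q_e$, the Taylor series of a section involves only exponents congruent to $m_e$ modulo $t_e$. Of these, $\lceil\mu_e\rceil-1$ lie strictly between $0$ and $m_e$. Also $\chi(J_N)=\chi(\cL|_{\cC_N})+\sum_e\lceil\mu_e\rceil$. Each boundary node is one condition on $\Pic$, so the frozen space has virtual dimension
\begin{equation}\label{eq:frozendim}
\vd+\sum_a\varepsilon_{N_a}.
\end{equation}

\begin{lemma}\label{lem:regular}
Let $\cC\to T$ be a family of twisted curves, possibly disconnected, and let $Y$ be smooth over its Picard stack. The locus in $\Sect(\cL)$ where $s$ vanishes on no component is smooth over $T$, of relative dimension $\dim(Y/T)+\chi(\cL)$.
\end{lemma}

\begin{proof}
We may take $Y$ to be the Picard stack. Then the locus parametrises relative effective Cartier divisors $Z$. Their deformations relative to $T$ are governed by $\mathbf R\Gamma(\cL|_Z)$. This has no $H^1$, and its Euler characteristic is $\chi(\cL)-\chi(\cO)$.
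\end{proof}

Restricting line bundles to a subcurve is a smooth map of Picard stacks, so the lemma applies to $\cL^{\out}$.

\begin{lemma}\label{lem:strata}
Each $Z_\tau^\circ$ is non-empty, smooth and irreducible, of dimension $\vd+\sum_{V_+}\varepsilon_v$. The $Z_\tau$ cover $\Orb$.
\end{lemma}

\begin{proof}
A point of $Z_\tau^\circ$ consists of a curve with the given graph, the free zeros, a line bundle of given degree and ages on each internal component, and a gluing isomorphism at each node. Each choice is non-empty and irreducible. Smoothness and the dimension follow from Lemma \ref{lem:regular} and \eqref{eq:frozendim}.

Given any point of $\Orb$, freeze all its null cuts. By Lemma \ref{lem:regular} the frozen space is smooth at this point over the corresponding stratum of $\fM$. So we can smooth all the other nodes, and we arrive in some $Z_\tau^\circ$.
\end{proof}

\subsection{Classification of irreducible components}

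\begin{lemma}\label{lem:noness}
If $\tau$ is not essential, then $Z_\tau$ is not an irreducible component.
\end{lemma}

\begin{proof}
Suppose that $\mu_e>1$. Move a free zero out of $q_e$ along the external component, keeping the internal data fixed. This shows that $Z_\tau\subset Z_{\tau'}$, where $\tau'$ has contact order $\mu_e-1$ at $e$. By Lemma \ref{lem:strata}, $Z_{\tau'}$ has larger dimension.

Suppose that $\varepsilon_v<0$. At a point of $Z_\tau^\circ$, freeze all internal vertices except $v$. The frozen space is unramified over $\Orb$. Its local dimension is at least its virtual dimension, which is $\dim Z_\tau-\varepsilon_v>\dim Z_\tau$.
\end{proof}

\begin{lemma}\label{lem:mult}
Suppose that all $\mu_e\leq1$, and take a point of $Z_\tau^\circ$ at which $H^0(J_v)=0$ for all $v\in V_+$. Near this point, $\Orb$ is smooth over the substack $\{u_e^{m_e}=0\text{ for all }e\}$ of $\fM$, and all nearby points have type $\tau$.
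\end{lemma}

\begin{proof}
Take a deformation over an Artinian local ring with maximal ideal $\mathfrak m$. Let $I$ be the smallest ideal which contains the $u_e^{m_e}$ and modulo which $s$ vanishes on the internal components away from the nodes. We claim that $I=0$. By Nakayama's lemma we may assume that $\mathfrak mI=0$.

Let $x$ be the coordinate on the external branch of $q_e$. Since $m_e\leq t_e$, we have
$$s=\sum_{i\geq m_e}s_ix^i+\sum_{i\geq0}s'_iy^i,$$
with $s_{m_e}$ a unit. On the internal branch $x=u_e/y$, and $u_e^i\in\mathfrak mI=0$ for $i>m_e$. So the polar part of $s$ there is $s_{m_e}u_e^{m_e}y^{-m_e}$. Hence $s$ defines an element of $I\otimes H^0(J_v)=0$ for each $v$. All the generators of $I$ vanish, which proves the claim and the last assertion.

Now take a small extension of the ring and a lift of the curve with $u_e^{m_e}=0$. Lift $\cL$ arbitrarily. Near $q_e$ we have $s=x^{m_e}f$, and any lift of $f$ gives a lift of $s$ that vanishes where $y\neq0$. So $s$ has local lifts that vanish on the internal components away from the nodes. The obstruction to a global lift therefore comes from $H^1(\cL^{\out})$. Multiplication by $s$ maps $H^1(\cO_\cC)$ onto this group, because $s:\cO_\cC\to\cL^{\out}$ has cokernel of finite support. So the obstruction can be removed by changing the lift of $\cL$.
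\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:strata} and \ref{lem:noness}, every component is $Z_\tau$ for some essential $\tau$. Conversely, let $\tau$ be essential. At a general point of $Z_\tau^\circ$, the pushforward of $J_v$ to the coarse curve is a general line bundle of degree $k_v\leq g_v-1$. It has no sections. By Lemma \ref{lem:mult}, $Z_\tau$ is a component of multiplicity $\prod m_e$, and its general point determines $\tau$.
\end{proof}

\section{Virtual classes}

\subsection{The divisors $\delta_v$}

An \emph{arc} of type $\tau$ is a map from the spectrum of a discrete valuation ring to $\Orb$, with a lift of the generic point to $Z_\tau^\circ$. On the external branch of $q_e$ write $s=\sum_{i\geq m_e}s_ix^i$. For $\theta\geq0$ put
$$\nu_e(\theta):=\min_i\,(\val s_i+i\theta).$$
This is the valuation of $s$ on a disc about $q_e$, so it does not depend on the coordinate. Let $\theta_e$ be the least $\theta\geq0$ for which the minimum is attained at $i=m_e$. The \textbf{height} of $e$ is $h_e:=\nu_e(\theta_e)$. If there are no free zeros then $\theta_e=0$, and $h_e=\val s_{m_e}$.

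\begin{definition}\label{def:model}
A \textbf{model} of $\tau$ is a normal stack $\widehat Z_\tau$ containing $Z_\tau^\circ$ as a dense open substack, together with:
\begin{enumerate}
\item a proper map of Deligne--Mumford type $\iota_\tau:\widehat Z_\tau\to\Orb$ extending the natural map on $Z^\circ_\tau$;
\item for each $v\in V_+$, a $\Q$-Cartier divisor $\delta_v$, supported off $Z_\tau^\circ$, whose order along every arc is $\max_{e\ni v}h_e$.
\end{enumerate}
If $v$ has no edges we take $\delta_v=0$.
\end{definition}

The nodes $q_e$ and the subcurves $\cC_v$ extend over a model, by normality. Any two models are dominated by a third, on which their divisors agree. So the summands of \eqref{eq:main} do not depend on the models. We construct smooth ones in Lemma \ref{lem:end}.

\subsection{Roadmap}

\textbf{Step 1: Nests.} We build a stack on which $s$ has been divided by the equations of a nested family of subcurves.

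\textbf{Step 2: Walls.} We remove null cuts in decreasing order of size. At each size, every null cut is either divided out by a weighted blowup or frozen. A degeneration shows that a frozen cut contributes the constant term of \eqref{eq:I}.

\textbf{Step 3: The last chamber.} Once every remaining null cut is frozen, the spaces are smooth, and they are models of the types $\tau$.

\medskip

Finite type open substacks of the polarised version of $\Pic$ are quotient stacks. Indeed, if $\mathcal H$ is the polarisation, finitely many of the vector bundles $\pi_*(\cL^a\otimes\mathcal H^N)$ are together faithful. By the definition of equivariant Chow groups, it is enough to work over a finite type algebraic space $P$, smooth over $\Pic$, on which the curve is polarised. We do so for the rest of this section. All the complexes $\Rp$ below then have global two-term resolutions.

\subsection{Nests}

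For cuts $K'$ and $K$, write $K'\leq K$ if $K'\subset K$ and $m_{K',e}\leq m_{K,e}$ for all $e\in\partial K'\cap\partial K$. A \textbf{nest} is a finite set of cuts, any two of which are comparable or separated. Let $M_K$ be the least common multiple of the $m_{K,e}$, or $1$ if $\partial K=\emptyset$. Put $n_{K,e}=M_K/m_{K,e}$.

\begin{construction}\label{con:T}
Let $S\to\fM$ be a small smooth chart centred at a curve with dual graph $\Gamma$. For a nest $\cF$ on $\Gamma$, put
$$S_\cF:=\Big[\Spec\ \cO_S[z_K,u'_e]\big/\big(u_e-u_e'\textstyle\prod_{K:\,e\in\partial K}z_K^{n_{K,e}}\big)\ \Big/\ \Gm^\cF\Big].$$
Here $z_K$ has degree $-1$ for the $K$th factor and $u_e$ has degree $0$. This stack is smooth, and its open substack $\{z_K\neq0\}$ is $S_{\cF\setminus\{K\}}$. Glue $S_\cF$ to $S_{\cF'}$ along $S_{\cF\cap\cF'}$. The result does not depend on the choice of the $u_e$. It is compatible with change of chart, because a cut of a nearby curve is the same as a cut of $\Gamma$ whose boundary nodes persist. We obtain a smooth stack $\fT\to\fM$. The \emph{nest of a point} is the set of $K$ with $z_K=0$.

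The cuts having a given edge $e$ in their boundary form a chain $K_1>\dots>K_p$. Let $x$ be the coordinate on the branch outside them, and abbreviate $z_i=z_{K_i}$ and $n_i=n_{K_i,e}$. Blow up the curve in the ideals $(x,z_1^{n_1}\cdots z_i^{n_i})$ for $1\leq i\leq p$. In terms of $x_i=x/(z_1^{n_1}\cdots z_i^{n_i})$, this replaces the node by a chain of nodes
$$x_{i-1}\cdot x_i^{-1}=z_i^{n_i}\quad(1\leq i\leq p),\qquad x_p\cdot y=u'_e.$$
The first $p$ of these are called \textbf{sloped}, and the new rational components are called \textbf{bubbles}. Every bubble contains a sloped node. Doing this at every node gives a twisted curve $\rho:\widetilde\cC\to\cC$ over $\fT$.

For each $K$ there is an effective Cartier divisor $\alpha_K$ on $\widetilde\cC$. Its equation is $1$ outside the sloped nodes of $K$, and $z_K^{M_K}$ inside them. At the sloped node of $K=K_i$ over $e$ its equation is $x_{i-1}^{m_{K,e}}$. On $Y:=P\times_\fM\fT$ put
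$$\cL':=\rho^*\cL\Big(-\sum_K\alpha_K\Big).$$
\end{construction}

Let $Y^{(j)}$ be the smooth stack of points of $Y$ together with an ordered list of pairwise separated \emph{frozen} cuts $N_1,\dots,N_j$. We require that $u'_e=0$ for $e\in\partial N_a$, and that each cut in the nest is either separated from $N_a$ or strictly greater than $N_a$. Over $Y^{(j)}$ the curve $\widetilde\cC$ splits into the $\cC_{N_a}$ and a curve $\cC^{\out}$, and we form $\cL^{\out}$ from $\cL'$ as before. Define
$$\fX^{(j)}\subset\Sect(\cL^{\out})$$
to be the open substack where the section is non-zero at all sloped nodes and at the boundary nodes of the frozen cuts. Extension by zero gives a section $s'$ of $\cL'$. Multiplying $s'$ by the equations of the $\alpha_K$ gives a section $s$ of $\cL$. This defines a map $\iota:\fX^{(j)}\to\Orb$.

The \textbf{size} of a cut $K$ is the pair
$$\Big(\deg\mathcal H|_{\cC_K},\ \sum_{e\in\partial K}m_{K,e}\Big),$$
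and sizes are ordered lexicographically. If $K'<K$, then $K'$ has strictly smaller size.

\begin{lemma}\label{lem:null}
The following hold on $\fX^{(j)}$.
\begin{enumerate}
\item A null cut $N$ of $s'$ contains no bubble, so it is a cut of $\cC$. For each $K$ in the nest, either $N\leq K$ or $N$ is separated from $K$.
\item Let $K$ be minimal in the nest and contain no frozen cut. Forget $K$, by contracting its bubbles and multiplying $s'$ by the equation of $\alpha_K$. The result is a point of $\fX^{(j)}$ with $K$ as a null cut. The null cuts outside $K$ are unchanged.
\item Under specialisation, a null cut specialises into a null cut of at least the same size. If the sizes are equal, it specialises to that cut, with the same labels.
\item Only finitely many sizes occur among null cuts and cuts in nests.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The section is non-zero on each component through a sloped node. So $N$ contains no bubble, and it does not contain the outer end of any edge in $\partial K$. Hence $N$ is contained in $K$ or is separated from it. Suppose that $e\in\partial N\cap\partial K$, and let $K'\leq K$ be the smallest cut in the nest with $e\in\partial K'$. The outer branch of $N$ at $e$ is a bubble on which $\cL'$ has degree $m_{K',e}/t_e$. So $m_{N,e}\leq m_{K',e}\leq m_{K,e}$.

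(2) The equation of $\alpha_K$ vanishes on the inner side of the sloped nodes of $K$. It has order $m_{K,e}$ on their outer branches, where $s'$ is a unit. It is a unit elsewhere.

(3) The limit of the subcurve is connected and $s'$ vanishes on it. If the limit has the same $\mathcal H$-degree as the null cut containing it, then the two agree. In that case the boundary nodes persist, and orders of vanishing are upper semicontinuous.

(4) Send a flow $m_{K,e}/t_e$ inwards through each sloped node, and through each boundary node of a null cut. This flow has no directed cycles, and null components have no outflow. On any other component, $s'$ is non-zero, so the outflow exceeds the inflow by at most the degree of $\rho^*\cL$. Each $m_{K,e}/t_e$ is therefore at most $\sum_v\max(0,\deg\cL|_{\cC_v})$, which is bounded over $P$.
\end{proof}

For a size $\sigma$, or for $\sigma=0$, define
$$\fX^{(j)}_\sigma\subset\fX^{(j)}$$
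by two conditions. All frozen cuts and all cuts in the nest have size $>\sigma$, and all unfrozen null cuts have size $\leq\sigma$. This substack is open by Lemma \ref{lem:null}(3). For the largest size $\sigma$ we have $\fX^{(0)}_\sigma=\Orb$, and $\fX_\sigma^{(j)}$ is empty for $j>0$.

On $\fX^{(j)}$ let $\Theta_a$ be the coefficient of $t^0$ in the series \eqref{eq:I}, formed from $N_a$ and $\cL'$. It is symmetric in the boundary nodes, so these need not be ordered.

\subsection{Local structure at a wall}

Fix $j$ and a size $\sigma$. Let $Y^\flat\subset Y^{(j)}$ be the open substack where frozen cuts have size $>\sigma$ and cuts in the nest have size $\geq\sigma$. Let $\fX^\flat\subset\fX^{(j)}$ be the open substack over $Y^\flat$ where unfrozen null cuts have size $\leq\sigma$. By Lemma \ref{lem:null}(2), forgetting the cuts of size $\sigma$ in the nest defines a map
$$\beta:\fX^\flat\to\fX^{(j)}_\sigma.$$

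\begin{lemma}\label{lem:rees}
Take a point of $\fX_\sigma^{(j)}$, and let $K_1,\dots,K_p$ be its unfrozen null cuts of size $\sigma$. It has a smooth affine neighbourhood $U$ with $\beta^{-1}(U)=[\widetilde U/\Gm^p]$, where $\widetilde U$ is affine. The algebra $\cO(\widetilde U)$ is generated over $\cO(U)$ by the $z_a=z_{K_a}$ and finitely many functions $f_{a\nu}$, and the following hold.
\begin{enumerate}
\item The function $f_{a\nu}$ has degree $w_{a\nu}>0$ for the $a$th factor and degree $0$ for the others. The product $z_a^{w_{a\nu}}f_{a\nu}$ comes from $\cO(U)$.
\item For fixed $a$, the $f_{a\nu}$ cut out the locus where $K_a$ is a null cut.
\item No other cut of size $\sigma$ occurs over $U$, either in the nest or as a null cut.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:null}(3) we can shrink $U$ so that every null cut of size $\sigma$ on $U$ is one of the $K_a$. Then (3) follows from Lemma \ref{lem:null}(2). By Lemma \ref{lem:null}(1), adding the $K_a$ to the nest of our point gives a nest, and $\beta^{-1}(U)$ lies over the corresponding chart. Over a smooth affine chart $\Spec O$ of $Y^{(j)}$, this is $[\Spec\mathcal R/\Gm^p]$, where
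$$\mathcal R=O[z_a,u''_e]\big/\big(u'_e-z_a^{n_{K_a,e}}u''_e:\ e\in\partial K_a\big).$$
The degree $0$ part of $\mathcal R$ is $O$.

Write $\cL_1$ and $\cL_2$ for the line bundles $\cL^{\out}$ over $O$ and over $\mathcal R$. The value of a section of $\cL_2$ at a new sloped node is the coefficient of $x^{m_e}$ in the corresponding section of $\cL_1$. We may assume that this is non-zero on $U$. So the open conditions defining $\fX^\flat$ hold automatically, and we take $\widetilde U=\Sect(\cL_2)\times_{\Sect(\cL_1)}U$.

Let $o\in\Spec\mathcal R$ be the fixed point $z=u''=0$ over our point. After passing to an \'etale neighbourhood, choose a relative effective divisor $H$ away from the special points of the curve over $O$, of large degree on every component. Put $A_i=\pi_*\cL_i(H)$, so that $\Sect(\cL_i)$ is closed in the total space of $A_i$.

At $o$, consider the subsheaf of $\cL_2(H)$ of sections vanishing on each $\cC_{K_a}$ and to order $m_e$ at its boundary nodes. It is trivial on the new bubbles. So it has the same cohomology as $\cL_1(H)(-\sum m_eq_e)$ on the complement of the $\cC_{K_a}$, and the torus acts trivially on this cohomology. The quotient is the restriction to the $\cC_{K_a}$ together with the lower Taylor coefficients at their boundary nodes. Writing $M=M_{K_a}$, the degrees for the $a$th factor are as follows:
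\begin{equation}\label{eq:weights}
\begin{array}{l|c}
\text{the smoothing parameter }u''_e&M/m_e\\
\text{the restriction to }\cC_{K_a}&M\\
\text{the Taylor coefficient of order }m_e-it_e,\ \ 0<i<\mu_e&Mi/\mu_e
\end{array}
\end{equation}
Indeed, near the boundary node $\cL_2$ is generated by $z_a^M$, and the outer coordinate is $x/z_a^{M/m_e}$. Since $H$ has large degree, the subsheaf and the quotient have no $H^1$.

By the graded Nakayama lemma, after shrinking $\Spec O$ the modules $A_1$ and $A_2$ are free, commute with base change, and have homogeneous bases. The last two rows of \eqref{eq:weights} define homogeneous linear functions on $A_2$ over the locus $\{u''_e=0:e\in\partial K_a\}$. Lift these to $\mathcal R$. Let the $f_{a\nu}$ be these lifts together with the $u''_e$ for $e\in\partial K_a$. Then (2) holds by construction. The lifts extend, by elements of degree $0$, to a basis of $A_2^\vee$.

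It remains to see that every element of $A_2^\vee$ of degree $0$ comes from $A_1^\vee$. After inverting the $z_a$, the ring $\mathcal R$ becomes $O[z_a^{\pm1}]$ and $A_2$ becomes the pullback of $A_1$, so the claim holds there. It then holds everywhere, since the $z_a$ are non-zero-divisors on $A_2^\vee$. This gives (1) and the statement on generators.
\end{proof}

\subsection{Crossing a wall}

Let $\sigma'$ be the next size below $\sigma$ that occurs, or $0$ if there is none. Let $\fX^{(j,i)}\subset\fX^{(j+i)}_{\sigma'}$ be the open and closed substack where exactly the last $i$ frozen cuts have size $\sigma$. Unfreezing these, and forgetting the cuts of size $\sigma$ in the nest, defines $\beta_i:\fX^{(j,i)}\to\fX_\sigma^{(j)}$.

\begin{proposition}\label{prop:wall}
The maps $\beta_i$ are proper and of Deligne--Mumford type, and
$$[\fX_\sigma^{(j)}]^{\vir}=\sum_{i\geq0}\frac1{i!}\,\beta_{i*}\Big(\Theta_{j+1}\cdots\Theta_{j+i}\cap[\fX^{(j,i)}]^{\vir}\Big).$$
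\end{proposition}

\begin{proof}
\emph{The degeneration.} Let $\ell$ be a coordinate on $\A^1$. Define $\cY\to Y^\flat\times\A^1$ as follows. On each chart, and for each cut $K$ of size $\sigma$ in the chart, adjoin a variable $z_K^*$ of degree opposite to $z_K$, with
$$z_Kz_K^*=\ell.$$
Where $z_K$ is invertible this adjoins nothing, so the charts glue. The stack $\cY$ is flat over $\A^1$.

Let $\cW\subset\cY\times_{Y^\flat}\fX^\flat$ be the locus where $z_K^*\neq0$ for every null cut $K$ of size $\sigma$. If $K$ is not in the nest, this condition means $\ell\neq0$. In the notation of Lemma \ref{lem:rees}, $\cW$ is the open locus where, for each $a$, the functions $z_a^*$ and $f_{a\nu}$ do not all vanish.

These functions map $\cW|_U$ to the product of $U\times\A^1$ with $p$ weighted projective stacks. This map is finite. Indeed, the only other generators are the $z_a$, and $z_a$ is integral wherever $z^*_a$ or some $f_{a\nu}$ is invertible, by the relation $z_az_a^*=\ell$ and Lemma \ref{lem:rees}(1). So $\cW$ is proper and of Deligne--Mumford type over $\fX^{(j)}_\sigma\times\A^1$. It is isomorphic to this product over $\ell\neq0$.

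\emph{The special fibre.} Locally, the fibre of $\cY$ over $\ell=0$ is a product of nodes $\{z_Kz_K^*=0\}$ and a smooth factor. It is reduced, with one component for each subset of the cuts of size $\sigma$. Let $\cY_i$ be the smooth stack of points of $Y^\flat$ with an ordered choice of distinct cuts $K_1,\dots,K_i$ of size $\sigma$ in the nest, together with values of $z^*_{K_1},\dots,z^*_{K_i}$. Setting the other $z_K^*$ to zero gives a finite map to the special fibre. The class of that fibre is the pushforward of $\sum_i[\cY_i]/i!$.

Put $\cW_i=\cW\times_\cY\cY_i$. The fibres of $\cW$ over $\ell=1$ and $\ell=0$ have rationally equivalent virtual classes. Hence $[\fX_\sigma^{(j)}]^{\vir}$ is the pushforward of $\sum_i[\cW_i]^{\vir}/i!$.

On $\cW_i$ the only possible null cuts of size $\sigma$ are the $K_a$. Since $z_{K_a}=0$ there, we may forget these cuts and then freeze them. This defines a map
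$$\varphi:\cW_i\to\fX^{(j,i)},$$
and the projection to $\fX^{(j)}_\sigma$ is $\beta_i\circ\varphi$. It remains to show that these maps are proper and that
\begin{equation}\label{eq:push}
\varphi_*[\cW_i]^{\vir}=\Theta_{j+1}\cdots\Theta_{j+i}\cap[\fX^{(j,i)}]^{\vir}.
\end{equation}

\emph{Localisation.} Let $\Gm^i$ act on $\cW_i$ by scaling the $z^*_{K_a}$ with weight $-1$, and let $t_1,\dots,t_i$ be the equivariant parameters. The map $\varphi$ is invariant. By Lemma \ref{lem:rees}, the $a$th factor fixes a point exactly when $z^*_{K_a}=0$ or $K_a$ is a null cut. Let $F$ be the closed fixed locus on which all the $K_a$ are null.

Near $F$ all the $z^*_{K_a}$ are non-zero, and we normalise them to $1$. This open part of $\cY_i$ is the total space, over an open substack of $Y^{(j+i)}$, of the smoothing lines of the boundary nodes of the $K_a$. Along its zero section, the computation in Lemma \ref{lem:rees} shows that the fixed part of $\Rp\cL^{\out}$ is the complex defining $\fX^{(j,i)}$. So $\varphi$ identifies $F$ with $\fX^{(j,i)}$, together with its virtual class. In particular $\beta_i$ is proper and of Deligne--Mumford type, and hence $\varphi$ is proper.

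The virtual normal bundle of $F$ is a sum over $a$ of the three kinds of term in \eqref{eq:weights}, with those weights. Let $\psi'_e$ be the coarse cotangent class on the outer branch of $q_e$. The Taylor coefficient of order $m_e$ is nowhere zero, so $\xi_e+\mu_e\psi'_e=0$, where $\xi_e$ is formed from $\cL'$. The smoothing line therefore has first Chern class
$$-\frac{\psi_e+\psi'_e}{t_e}=\frac{\xi_e-\mu_e\psi_e}{m_e}.$$
The Taylor coefficient of order $m_e-lt_e$ lies in a line with first Chern class $\xi_e+(\mu_e-l)\psi_e'=l\xi_e/\mu_e$. Comparing with \eqref{eq:I}, the inverse Euler class of the virtual normal bundle is $\prod_aI_{K_a}(M_{K_a}t_a)$.

The virtual localisation theorem \cite{GP99,CKL17} writes the equivariant class $[\cW_i]^{\vir}$ as the sum of the virtual classes of the fixed loci, each divided by the Euler class of its virtual normal bundle. Push this identity forward by $\varphi$ and expand in the $1/t_a$. The left side is a polynomial whose constant term is $\varphi_*[\cW_i]^{\vir}$.

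Any fixed component outside $F$ lies in some divisor $\{z^*_{K_a}=0\}$. The $a$th factor acts trivially on this divisor in $\cY_i$, and on the curve and line bundle over it. So $t_a$ enters the contribution only through one factor $(-t_a+c)^{-1}$, coming from the normal line to the divisor. Such a contribution has no constant term. The constant term contributed by $F$ is the right side of \eqref{eq:push}.
\end{proof}

\subsection{Putting it all together}

\begin{lemma}\label{lem:end}
The stack $\fX_0^{(j)}$ is smooth, and its virtual class is its fundamental class. It splits according to the types $\tau$ with $|V_+|=j$. After labelling the graph, the piece of type $\tau$ is a model of $\tau$, with
$$\delta_v=\sum_{K>N_v}M_K\,\{z_K=0\},$$
where $N_v$ is the frozen cut corresponding to $v$.
\end{lemma}

\begin{proof}
There are no unfrozen null cuts on $\fX^{(j)}_0$. Let $\fT^{(j)}$ be defined like $Y^{(j)}$, starting from $\fT$. Pullback along $\rho$ is an open immersion of Picard stacks, so Lemma \ref{lem:regular} applies. It shows that $\fX_0^{(j)}$ is smooth over $\fT^{(j)}$, of the expected dimension. Hence the virtual class is the fundamental class. Moreover the locus where the nest is empty and the only nodes are the frozen boundary nodes is dense. After labelling, this locus is the union of the $Z_\tau^\circ$.

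On each connected component, $\iota$ is a composite of maps $\beta_i$, so it is proper and of Deligne--Mumford type. The definition of $\fX_0^{(j)}$ does not involve the polarisation, so this stack is defined over $\Orb$ itself.

It remains to compute the order $\delta$ of $\delta_v$ along an arc. Fix $e\ni v$, use the notation of Construction \ref{con:T}, and put $\theta=\sum_in_i\val z_i$. On the outer branch of $N_v$, the section $s$ is the product of $x_p^{m_e}$, a unit, and a scalar of valuation $\delta$. So $\nu_e(\theta)=\delta$, and the minimum is attained at $i=m_e$. This gives $\theta_e\leq\theta$ and $0\leq h_e\leq\delta$.

Suppose that $\delta>0$, and let $K$ be the smallest cut above $N_v$ in the nest of the special fibre. There are two cases.
\begin{itemize}
\item $K$ has more vertices than $N_v$. As $K$ is connected, some $e\in\partial N_v$ lies in the boundary of no cut in the nest. For this edge $\theta=0$.
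\item $K$ has the same vertices, and $m_{K,e}>m_e$ for some $e$. As $s'$ is non-zero at the sloped node, the minimum $\nu_e(\theta)$ is also attained at $i=m_{K,e}$. So it is not attained at $i=m_e$ for any smaller value of $\theta$.
\end{itemize}
In both cases $\theta_e=\theta$ for that edge, so $h_e=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put
$$\Xi_\sigma:=\sum_{j\geq0}\frac1{j!}\,\iota_*\Big(\Theta_1\cdots\Theta_j\cap[\fX_\sigma^{(j)}]^{\vir}\Big).$$
The cuts forgotten by $\beta_i$ are separated from the first $j$ frozen cuts. So $\beta_i^*\Theta_a=\Theta_a$ for $a\leq j$. In $\fX^{(j+i)}_{\sigma'}$ there are $\binom{j+i}{i}$ ways to position $i$ frozen cuts of size $\sigma$. Proposition \ref{prop:wall} therefore gives $\Xi_\sigma=\Xi_{\sigma'}$. There are finitely many sizes, and for the largest one $\Xi_\sigma=[\Orb]^{\vir}$. Hence $[\Orb]^{\vir}=\Xi_0$.

On the model of Lemma \ref{lem:end} we have $\cL'|_{\cC_v}=\cL|_{\cC_v}\otimes\cO(-\delta_v)$. This twist replaces $t$ by $t-\delta_v$ in \eqref{eq:I}. Negative powers of $t-\delta_v$ have no constant term, so the class $\Theta$ attached to $v$ is $[I_v]_+(-\delta_v)$. Replacing the ordering of the frozen cuts by a labelling of the graph turns $1/j!$ into $1/|\Aut\,\tau|$. This proves \eqref{eq:main}.

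Now assume \eqref{eq:star}. At an external vertex it gives $k_v+\sum_{e\ni v}\mu_e<1$. So there are no free zeros and all $\mu_e<1$. The difference $\Rp J_v-\Rp\cL|_{\cC_v}$ is then the sum of the lines $J_v|_{q_e}$, whose first Chern classes are $\xi_e-\mu_e\psi_e$. Hence
$$I_v(t)=\prod_{e\ni v}m_e\cdot e_t(-\Rp J_v).$$
The polynomial part vanishes if $\varepsilon_v<0$. Otherwise
\begin{equation}\label{eq:expand}
[e_t(-\Rp J_v)]_+\big|_{t=-\delta_v}=\sum_{i=0}^{\varepsilon_v}c_i(-\Rp J_v)(-\delta_v)^{\varepsilon_v-i}=c_{\varepsilon_v}\big(-\Rp J_v\otimes\cO(-\delta_v)\big).
\end{equation}
This proves \eqref{eq:large}.
\end{proof}

\section{Polynomiality}

\subsection{Sums over weightings}

Let $\Gamma$ be a connected graph with oriented edges. For $y\in\Q^E$ let $\partial y$ be its net outflow at the vertices. For a set $S$ of vertices, write $\partial y(S)$ for the total outflow.

\begin{lemma}\label{lem:sums}
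Fix $\theta\in\Q^E$ and a polynomial $F$ on $\Q^E$. Put
$$W_\lambda:=\{y\in(\theta+\Z^E)\cap[0,\lambda)^E:\ \partial y\equiv\partial\theta\bmod\lambda\}.$$
For integers $\lambda>\max_S|\partial\theta(S)|$, the average $\lambda^{-b_1(\Gamma)}\sum_{y\in W_\lambda}F(y)$ is a polynomial in $\lambda$ of degree at most $\deg F$.
\end{lemma}

\begin{proof}
Adding a small generic positive rational vector to $\theta$ translates $W_\lambda$ by that vector. So we may assume that no $\theta_e$ is an integer, and that $0<|\partial\theta(S)|<\lambda$ for every proper non-empty $S$.

Then $W_\lambda$ is the set of points of $\theta+\Z^E$ in the polytopes
$$\{y\in[0,\lambda]^E:\ \partial y=\partial\theta+\lambda\gamma\},\qquad\gamma\in\Z^V.$$
At a vertex of such a polytope, the edges with $0<y_e<\lambda$ form a forest. Since no $\partial\theta(S)$ is a multiple of $\lambda$, this forest is a spanning tree $T$. Conversely, each $T$ and each choice of $y_f\in\{0,\lambda\}$ for $f\notin T$ gives a vertex of exactly one polytope. Its coordinates on $T$ do not depend on this choice. They are $y^T_e=\theta_e^T$ or $y^T_e=\theta^T_e+\lambda$, according to the sign of $\theta_e^T$, where $\theta^T$ is the flow on $T$ with outflow $\partial\theta$. The edge directions at the vertex are, up to sign, the fundamental cycles $\gamma_f$ of the edges $f\notin T$.

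By Brion's theorem \cite{Bri88}, the generating function of the lattice points in a rational polytope is the sum of those of its vertex cones. Writing $\{\cdot\}$ for the fractional part, we get
$$\sum_{y\in W_\lambda}e^{\langle\zeta,y\rangle}=\sum_Te^{\sum_{e\in T}\zeta_ey_e^T}\prod_{f\notin T}\frac{(1-e^{\lambda\zeta_f})\,e^{\{\theta_f\}\langle\zeta,\gamma_f\rangle}}{1-e^{\langle\zeta,\gamma_f\rangle}}.$$
Each homogeneous part in $\zeta$ of the right side is a polynomial in $\lambda$. It is divisible by $\lambda^{b_1(\Gamma)}$, because of the factors $1-e^{\lambda\zeta_f}$. So the average is a polynomial. It is $O(\lambda^{\deg F})$, since $|W_\lambda|=\lambda^{b_1(\Gamma)}$.
\end{proof}

\subsection{Degree calculations}

Let $\fQ_r$ be the stack $\Pic$ for genus $h$, untwisted markings and degree $0$. Write $J$ for its line bundle, and restrict to the open substack where $|r\deg J|_S|\leq b$ for all subcurves $S$. Taking $\lambda$th powers gives a proper flat map $\epsilon:\fQ_{\lambda r}\to\fQ_r$ of degree $\lambda^{2h-1}$.

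The next lemma is the argument of \cite[\S2]{JPPZ20} and \cite{TY22}, carried out over a twisted base and with an explicit range.

\begin{lemma}\label{lem:roots}
For $\lambda r>b$, the class $\lambda^{1-2h}\,\epsilon_*c_i(-\Rp J)$ is a polynomial in $1/\lambda$ of degree at most $2i$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a graph with vertex degrees, and let $\mu\in[0,1)^E$ be an assignment of ages to its oriented edges. Write $[\Gamma,\mu]$ for the part with these degrees and ages of the flat pullback of the $\Gamma$-stratum of coarse curves.

We use the Grothendieck--Riemann--Roch formula of \cite{Chi08,JPPZ20} in the following form. The class $\operatorname{ch}_i(\Rp J)$ is a linear combination, with coefficients independent of the rooting parameter, of the classes
$$\pi_*\big(c_1(J)^ac_1(\omega_\pi)^l\big)\qquad\text{and}\qquad\sum_\mu B_l(\mu)\,\xi^a\psi^{l'}\psi'^{\,l''}\cap[\Gamma,\mu].$$
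Here $a+l=i+1$ and $l'+l''=l-2$, the graph $\Gamma$ has one edge, and $B_l$ is the Bernoulli polynomial.

On $\fQ_{\lambda r}$, the classes $c_1(J)$ and $\xi$ are $1/\lambda$ times their pullbacks from $\fQ_r$. Multiply out by the usual rule for boundary strata. We find that $c_i(-\Rp J)$ is a sum, indexed independently of $\lambda$, of terms
$$\sum_{\mu'}\lambda^{-a}F(\mu')\,\epsilon^*\gamma\cap[\Gamma,\mu'],$$
where $\gamma$ is a class at level $r$ and $F$ is a polynomial with $a+\deg F\leq2i$.

Next, $\epsilon_*[\Gamma,\mu']=\lambda^{2h-1-b_1(\Gamma)}[\Gamma,\mu]$, where $\mu\equiv\lambda\mu'$ modulo $1$. Indeed, a line bundle has $\lambda^{2h-b_1(\Gamma)}$ roots with given ages, each with $\lambda$ automorphisms, and the extra ghost automorphisms cancel against the extra multiplicity of the stratum.

Fix $\mu$, and choose $\theta\equiv\mu$ modulo $\Z^E$ such that $\partial\theta$ is the multidegree of $J$ at level $r$. Then $\lambda\mu'$ runs over $W_\lambda$, and $|\partial\theta(S)|\leq b/r<\lambda$. By Lemma \ref{lem:sums}, the average of $F(\mu')$ is a polynomial in $1/\lambda$ of degree at most $\deg F$.
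\end{proof}

\subsection{Polynomials from components}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The comparison maps are proper by \cite{AV02}. For a subcurve $S$ write $D(S)$ for its coarse degree minus $\sum_{p_i\in S}c_i$, so that $|D(S)|\leq b$. Let $\cC_0$ be the union of the external subcurves.

\emph{The types.} Since $\lambda r>b$, condition \eqref{eq:star} holds on $\Orb^b_{\lambda r}$. So $k_v=0$ on $V_0$. Put $c_e=\lambda r\mu_e$, so that $D(\cC_0)=\sum_ec_e$. For $v\in V_+$ and any subcurve $S\subset\cC_v$ we have
\begin{equation}\label{eq:bound}
D(S)+\sum_{q_e\in S}c_e\leq D(S\cup\cC_0)\leq b.
\end{equation}
Taking $S=\cC_v$ gives $k_v\leq b/\lambda r<1$. The $k_v$ sum to zero, so they all vanish. The essential types are thus the graphs with $g_v\geq1$ on $V_+$ and positive integers $c_e$ that balance exactly. This description does not involve $\lambda$.

\emph{The models.} Fix such a type. For any rooting parameter $R$, put
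$$t_e(R)=R/\gcd(R,c_e),\qquad m_e(R)=c_e\,t_e(R)/R.$$
Let $Z^\circ_{\tau,R}$ be the stack of objects with this labelled graph on which $s$ vanishes on the internal components, and cuts out $\frac1R(\sum c_ip_i+\sum c_eq_e)$ on the external ones. For $R>b$ this is $Z_\tau^\circ$.

Compactify $Z^\circ_{\tau,r}$ over $\Orb^b_r$. Blow up so that, for each $v$, the maximum $\delta_v$ of the divisors of the leading coefficients at the nodes $q_e$, $e\ni v$, is Cartier. Call the result $\widehat Z_{\tau,r}$. Choose a model $\widehat Z_{\tau,\lambda r}$ mapping to it. The leading coefficients at level $r$ are the $\lambda$th powers of those at level $\lambda r$. So the divisors of this model are the pullbacks of $\delta_v/\lambda$.

At level $R$, redefine $J_v$ as $\cL|_{\cC_v}\big(\frac1R\sum c_eq_e-\frac1R\sum c_ip_i\big)$. For $R>b$ this does not change $\Rp J_v$. The new $J_v$ has degree $0$, and has age $0$ at the $p_i$ and $q_e$. By \eqref{eq:bound}, applied to $S$ and to its complement in $\cC_v$, it defines a point of the stack $\fQ_{R}$ for genus $g_v$. Call this stack $\fQ_{v,R}$. We obtain a proper map
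$$\phi:\widehat Z_{\tau,\lambda r}\to\widehat Z_{\tau,r}\times_{\prod_v\fQ_{v,r}}\prod_v\fQ_{v,\lambda r},$$
whose target is flat over $\widehat Z_{\tau,r}$.

Over $Z^\circ_{\tau,r}$, the external line bundles and sections are determined by their divisors. So a fibre of $\phi$ consists of a $\lambda$th root of the gluing isomorphism at each node, modulo the $\prod_et_e(\lambda r)/t_e(r)$ ghost automorphisms killed by coarsening. Hence
$$\deg\phi=\prod_e\frac{\lambda\,t_e(r)}{t_e(\lambda r)}=\prod_e\frac{m_e(r)}{m_e(\lambda r)}.$$

\emph{The contribution.} This degree cancels the multiplicity $\prod_e m_e(\lambda r)$ in \eqref{eq:large}, which is why no divisibility is needed. By \eqref{eq:expand} and flat base change,
\begin{equation}\label{eq:Q}
Q_\tau(\lambda)=\frac{\prod_em_e(r)}{|\Aut\,\tau|}\,\iota_{\tau*}\Bigg(\prod_{v\in V_+}\sum_{i=0}^{g_v-1}\Big(-\frac{\delta_v}\lambda\Big)^{g_v-1-i}\epsilon_*c_i(-\Rp J_v)\cap[\widehat Z_{\tau,r}]\Bigg).
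\end{equation}
By Lemma \ref{lem:roots}, the $i$th term at $v$ is a Laurent polynomial in $\lambda$. Its exponents lie between
$$(2g_v-1)-2i-(g_v-1-i)=g_v-i\geq1$$
and $2g_v-1$. Taking the product over $v$ gives the stated range. If $V_+=\emptyset$, then \eqref{eq:Q} is $[Z_{\mathrm{main}}]$.
\end{proof}

\section{Geometric examples}

\subsection{Relation to geometric virtual classes}\label{sec:geom}

Let $X$ be smooth and projective, and let $D\subset X$ be a smooth divisor. The map $\mu$ from the space of twisted stable maps to $X_{D,r}$ to $\Orb$ has a relative perfect obstruction theory. The orbifold virtual class is $\mu^![\Orb]^{\vir}$, and these virtual pullbacks are compatible with the comparison maps \cite[\S5.2]{ACW17}, \cite[\S4.4]{Cru25}.

A family of stable maps carries a polarisation. So the smooth base change of Convention \ref{conv} has a section over the space of stable maps, and Gysin pullback along this section undoes the base change. We may therefore apply $\mu^!$ to all our identities.

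Theorem \ref{thm:B} then splits the virtual class of $X_{D,r}$ for every $r\geq1$, including the class of $X$ itself. Theorem \ref{thm:C} at level $1$ recovers the polynomiality of \cite{TY20,TY22}, for all rooting parameters greater than $b$. If $D$ is nef and the curve class is $\beta$, we can take $b=D\cdot\beta$.

\subsection{Examples}

\begin{example}[Genus one]
For $g=1$ and $k=0$, every essential type satisfying \eqref{eq:star} has $\varepsilon_v=0$, so
$$[\Orb]^{\vir}=\sum_\tau\Big(\prod_em_e\Big)[Z_\tau].$$
This is the result of \cite[\S4.3]{Cru25}, with the multiplicities made explicit. They equal $1$ when the slopes divide $r$, but not in general. Take one marking with $c_1=2$, and let $r\geq5$ be odd. Join a rational external vertex of coarse degree $2$ to an elliptic internal vertex carrying the marking. Then $\mu_e=2/r$, and the component has multiplicity $2$.
\end{example}

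\begin{example}[Genus two]
Take $r=1$ in Theorem \ref{thm:C}. An internal vertex of genus $1$ contributes the factor $\lambda$ to \eqref{eq:Q}. Consider one of genus $2$, with line bundle $J$ at level $1$. Let $\mathbb E$ be the Hodge bundle, $\Delta_{\mathrm{irr}}$ the divisor of non-separating nodes, and $\Delta_a$ the divisor of separating nodes where $J$ has degrees $\pm a$. Put $\kappa=\pi_*(c_1(J)c_1(\omega_\pi))$ and $\eta=\pi_*(c_1(J)^2)$. The vertex contributes
$$\lambda^3\Big(\frac{\Delta_{\mathrm{irr}}}{12}-c_1(\mathbb E)\Big)+\lambda^2\Big(\frac\kappa2+\sum_{a>0}\frac a2\Delta_a-\delta_v\Big)-\lambda\Big(\frac\eta2+\sum_{a>0}\frac{a^2}2\Delta_a+\frac{\Delta_{\mathrm{irr}}}{12}\Big).$$
The divisor $\delta_v$ appears only in the middle coefficient.
\end{example}

\begin{example}[Small rooting parameter]
We check \eqref{eq:main} in a case where \eqref{eq:star} fails. Let $r=1$, and attach a rational tail of degree $-3$ to a component on which $\cL$ is very positive. Let $u$ smooth the node, and let $s_i$ be the Taylor coefficients on the other branch. The local equations are
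$$s_0=s_1u=s_2u^2=0.$$
Write $S_i$ and $U$ for the equivariant classes of $\{s_i=0\}$ and $\{u=0\}$, so that $\xi-i\psi=S_i+iU$. Three types contribute.
\begin{itemize}
\item The type with no internal vertex gives $S_0S_1S_2$.
\item For $\mu_e=1$, the vertex class is $S_2+2U-\delta_v$. The divisor $\delta_v$ pushes forward to $2S_1$, so this type gives $S_0U(S_2+2U-2S_1)$.
\item For $\mu_e=2$, which is not essential, the vertex class is $4$. This type gives $4S_0S_1U$.
\end{itemize}
The sum is $S_0(S_1+U)(S_2+2U)$, which is the class of the complete intersection.
\end{example}

\end{document}
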